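# Subsidies and Taxes in Bin Packing Games

Claude

*Autonomous unpublished manuscript*

## Abstract

We study bin packing games, in which owners of bins and owners of items cooperate to pack as much volume as possible. The core of such a game may be empty, so stability requires either a subsidy to the grand coalition or a tax on coalitions that leave it. Woeginger conjectured that a constant subsidy suffices in every game with identical bins. We disprove this conjecture by transferring a recent lower bound for the configuration linear program of bin packing to these games. The conjecture fails even when all item sizes are arbitrarily close to $1/3$, whereas it is known to hold when all sizes exceed $1/3$. We then show that a subsidy of $O(\log k)$ suffices in every game with $k$ bins, even if their capacities differ. Finally, we consider the conjecture of Faigle and Kern that a tax rate of $1/7$ always suffices. Using a sampling argument with explicit constants, we prove it for all games with at least $126$ identical bins. For fewer bins, this second conjecture remains open.

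## 1 Introduction

Carriers with spare capacity and shippers with indivisible loads can gain by pooling their resources. For such an agreement to last, the proceeds must be divided so that no group can earn more on its own. Faigle and Kern [3] modeled this situation as a *bin packing game*. Each player owns a bin or an item, and a coalition earns the largest volume of its items that fits into its bins.

Because items are indivisible, a stable division need not exist, even with two bins and four items. There are two natural remedies. An outside party can add a *subsidy* to the amount being divided, or it can levy a proportional *tax* on coalitions that break away. Each remedy is the subject of a conjecture from the 1990s for games with unit bins (see [4, 12]).

- **Woeginger's conjecture.** There is a constant $c$ such that a subsidy of $c$ stabilizes every game.
- **The Faigle–Kern conjecture.** A tax rate of $1/7$ stabilizes every game.

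In this work, we settle the first conjecture and prove the second for all but a bounded range of numbers of bins.

### 1.1 Our Contributions

We begin with subsidies and show that Woeginger's conjecture is false (Theorem 1). For every $\eta>0$, the required subsidy is unbounded over games whose item sizes lie within $\eta$ of $1/3$. The proof is a reduction from the bin packing instances of [10], which we use as a black box.

We then show that the required subsidy grows slowly. It is $O(\log k)$ for $k$ bins of arbitrary capacities at most one (Theorem 2). This bound follows from a reduction in the opposite direction and the rounding theorem of Hoberg and Rothvoss [6].

The logarithmic bound has an unspecified constant, so it does not identify the games for which a given tax rate suffices. We therefore give a self-contained rounding procedure with an explicit guarantee. It proves the Faigle–Kern conjecture for all $k\ge126$ (Theorem 3). We do not resolve that conjecture for $2\le k\le125$.

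**Organization.** Section 2 reviews related literature. Section 3 introduces the model and expresses subsidies and taxes through a linear program. Section 4 proves the lower and upper bounds on subsidies, and Section 5 treats the tax rate $1/7$. Section 6 concludes. The appendix contains proofs of two known lemmas.

## 2 Related Literature

The use of linear programming duality to construct stable payoffs goes back to the assignment game of Shapley and Shubik [13] and the production games of Owen [11]. In bin packing games, the relevant linear program has an integrality gap, and this gap determines the cost of restoring stability.

Faigle and Kern [3] showed that a tax rate of $1/2$ always suffices and that $1/7$ can be necessary. Woeginger [14] lowered the upper bound to $1/3$, and Qiu and Kern [12] lowered it to $1/4$. When all item sizes exceed $1/3$, Kuipers [9] proved that $1/7$ suffices, and Faigle and Kern [4] proved that a subsidy of $1/4$ suffices. The latter paper also shows that a tax rate of $\varepsilon$ suffices once the number of bins exceeds a threshold of order $\varepsilon^{-5}$. Kern and Qiu [8] studied bins of different capacities.

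A parallel literature concerns the number of bins needed to pack all items. Hoberg and Rothvoss [6] showed that this number exceeds the value of the configuration linear program by at most a logarithmic term. A recent OpenAI preprint [10] showed that the excess is unbounded. Doron-Arad [2] gave a quantitative lower bound with three items per bin, together with a reduction to three-item instances that preserves the gap up to constant factors. Our reduction in Section 4.1 also represents the partial loads of a fractional packing by auxiliary items. That idea appears in [2], and auxiliary items of this kind go back to the reduction to 3-Partition of Garey and Johnson [5]. We prove the version we need in full.

The selection of items in Section 4.2 is a form of the linear grouping of Fernandez de la Vega and Lueker [1]. The analysis in Section 5 uses Kac's formula for the expected maximum of partial sums [7].

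## 3 Model, Definitions, and Duality

In this section, we define the game, relate subsidies and taxes to a linear program, and state the two external results that we use.

### 3.1 Model

A *bin packing game* has a set $B$ of $k\ge1$ bins with capacities $c_b\in(0,1]$ and a finite set $J$ of items with sizes $a_j\in(0,1]$. The game is *uniform* if every capacity equals one. For $F\subseteq J$, write $a(F)=\sum_{j\in F}a_j$.

The players are $N=B\cup J$. The value $v(S)$ of a coalition $S\subseteq N$ is the largest total size of items of $S$ that can be packed into the bins of $S$.

A vector $x\in\mathbb R_{\ge0}^N$ is *stable* if $x(S)\ge v(S)$ for all $S\subseteq N$, where $x(S)=\sum_{i\in S}x_i$.

**Definition 1 (Minimum Subsidy).** The minimum subsidy of a game is
$$\sigma=\min\{x(N):x\text{ is stable}\}-v(N).$$

**Definition 2 ($\varepsilon$-Core).** For $\varepsilon\in[0,1)$, the $\varepsilon$-core consists of the vectors $x\in\mathbb R_{\ge0}^N$ with $x(N)\le v(N)$ and $x(S)\ge(1-\varepsilon)v(S)$ for all $S\subseteq N$.

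### 3.2 Linear Programming and Stability

Introduce a variable $y_{b,F}\ge0$ for every bin $b$ and every set $F\subseteq J$ with $a(F)\le c_b$, including the empty set. Let $v^*$ be the value of
$$
\begin{aligned}
\max\quad&\sum_{b,F}a(F)\,y_{b,F}\\
\text{s.t.}\quad&\sum_F y_{b,F}=1&&\text{for all }b\in B,\\
&z_j:=\sum_b\sum_{F\ni j}y_{b,F}\le1&&\text{for all }j\in J.
\end{aligned}\tag{P}
$$
The objective equals $\sum_j a_jz_j$, and $v(N)\le v^*\le k$.

The following relation is standard (see [4, 12]). We prove it in Appendix A.1.

**Lemma 1 (Duality).** The minimum subsidy is $\sigma=v^*-v(N)$. The $\varepsilon$-core is nonempty if and only if $v(N)\ge(1-\varepsilon)v^*$.

**Example 1 (Faigle and Kern [3]).** Take two unit bins, three items of size $1/2$, and one item of size $1/2+\delta$, where $\delta>0$ is small. Then $v(N)=3/2+\delta$. Give total weight $1/2$ to each pair of the equal items and to the large item alone. This shows that $v^*\ge7/4$. Letting $\delta\to0$, no tax rate below $1/7$ works for all games.

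### 3.3 Results on the Configuration Linear Program

A *bin packing instance* $I$ is a finite collection of items with sizes in $(0,1]$. Let $\mathrm{OPT}(I)$ be the least number of unit bins that hold all its items.

A *pattern* is a multiset of items of total size at most one. Let $\mathrm{LP}(I)$ be the least total weight of a nonnegative combination of patterns that covers each item at least once, counting multiplicities.

**Theorem A (Unbounded Gap [10]).** For every $g$, there is an instance $I$ with all sizes greater than $1/6$ and $\mathrm{OPT}(I)\ge\mathrm{LP}(I)+g$.

Restricting patterns to sets can only increase $\mathrm{LP}(I)$. Thus Theorem A, as stated here, follows under either convention for the configuration linear program.

**Theorem B (Logarithmic Gap [6]).** There is an absolute constant $C>0$ such that every instance $I$ satisfies
$$\mathrm{OPT}(I)\le\mathrm{LP}(I)+C\log\bigl(\mathrm{LP}(I)+2\bigr).$$

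## 4 Stabilizing a Game with a Subsidy

We first show that the minimum subsidy is unbounded (Section 4.1). We then show that it is at most logarithmic in the number of bins (Section 4.2).

### 4.1 No Constant Subsidy Suffices

**Theorem 1 (Failure of Woeginger's Conjecture).** For every $c>0$ and $\eta>0$, there is a uniform bin packing game with $\sigma>c$ in which all item sizes lie in $(1/3-\eta,\,1/3+\eta)$.

We derive the theorem from the following reduction.

**Proposition 1 (From Packing Gaps to Subsidies).** Let $I$ be a bin packing instance with all sizes greater than $1/6$. Let $k\ge\mathrm{LP}(I)$ be a positive integer, and let $0<\eta<1/12$. There is a uniform game with $5k$ bins and $15k$ items, all with sizes in $(1/3-\eta,\,1/3+\eta)$, such that
$$\sigma\ge\frac{\mathrm{OPT}(I)-k}{366}-6.$$

*Proof.* We represent the filling of one bin of $I$ by five steps, each of which adds one item. Every step becomes a bin of the game. To distinguish the two problems, we call the items of the game *tokens*.

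**Partial loads.** Take a fractional cover of $I$ of total weight $k$, adding the empty pattern if necessary. By splitting weights and deleting occurrences, assume that every item is covered exactly once.

Each pattern has at most five items, so $|I|\le5k$. View every pattern as having five positions. The empty positions have total weight $5k-|I|$. Add that many dummy items of size zero, and distribute them over the empty positions so that each dummy is covered exactly once. Let $s_j$ denote the size of an original or dummy item $j$.

We can now represent the cover on the interval $\Omega=(0,k]$ by piecewise constant item-valued functions $e_1,\ldots,e_5$ satisfying
$$
\sum_{\ell=1}^5s_{e_\ell(\omega)}\le1\quad\text{for all }\omega,
\qquad
\sum_{\ell=1}^5\bigl|\{\omega:e_\ell(\omega)=j\}\bigr|=1\quad\text{for all }j,
\tag{1}
$$
where $|\cdot|$ denotes length.

For $\ell=0,\ldots,5$, define the partial load
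$$P_\ell(\omega)=\sum_{r=1}^{\ell}s_{e_r(\omega)}.$$
Sort $\Omega$ by nondecreasing $P_\ell$, and split it into sets $\Omega_{\ell,1},\ldots,\Omega_{\ell,k}$ of length one. Let $q_{\ell,i}\in[0,1]$ be the maximum of $P_\ell$ on $\Omega_{\ell,i}$. For $\omega\in\Omega_{\ell,i}$, we have
$$
P_\ell(\omega)\le q_{\ell,i},
\qquad\text{and}\qquad
q_{\ell,i-1}\le P_\ell(\omega)\ \text{ if }i\ge2.
\tag{2}
$$

**The game.** There are $5k$ unit bins. Each token has an integer *code* and a real *label*, as follows. Here $j$ ranges over the $5k$ original and dummy items, $1\le\ell\le5$, and $1\le i\le k$.

| Token | Code | Label |
|---|---|---|
| item token $j$ | $-1$ | $s_j$ |
| entry token $(\ell,i)$ | $4\ell$ | $q_{\ell-1,i}$ |
| exit token $(\ell,i)$ | $1-4\ell$ | $-q_{\ell,i}$ |

The codes of all tokens sum to zero. A token with code $\kappa$ and label $\rho$ has size
$$\frac13+\delta(4\kappa+\rho),\qquad\text{where }\delta=\frac{\eta}{81\cdot15k}.$$

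Since $|4\kappa+\rho|\le81$, every size differs from $1/3$ by at most $\eta/(15k)$. The absolute deviations of all tokens therefore sum to at most $\eta$. Every size exceeds $1/4$, so a bin holds at most three tokens.

Three labels sum to at least $-3$. Hence a triple of tokens with positive code sum does not fit in a bin. A triple with code sum zero fits exactly when its label sum is nonpositive.

Consider a triple with code sum zero. Reducing modulo four shows that it has equally many item tokens and exit tokens. Three entry tokens have positive code sum, so the triple has one token of each kind. Its entry and exit tokens must then have the same index $\ell$.

Consequently, the triples with code sum zero that fit in a bin are exactly the triples
$$
\{\text{entry }(\ell,i),\ \text{item }j,\ \text{exit }(\ell,i')\}
\quad\text{with}\quad
q_{\ell-1,i}+s_j\le q_{\ell,i'}.
\tag{3}
$$
We call such a triple a *link in layer $\ell$*.

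**The fractional value.** Fix $\ell\in\{1,\ldots,5\}$. For $\omega\in\Omega_{\ell-1,i}\cap\Omega_{\ell,i'}$ with $i\ge2$, form the triple
$$\{\text{entry }(\ell,i-1),\ \text{item }e_\ell(\omega),\ \text{exit }(\ell,i')\}.$$
It is a link, because (2) gives
$$q_{\ell-1,i-1}+s_{e_\ell(\omega)}\le P_\ell(\omega)\le q_{\ell,i'}.$$

Weight each link by the length of the set of points $\omega$ that produce it. The total weight over the five layers is $5(k-1)$. Every entry or exit token is used with weight at most one, since the sets $\Omega_{\ell,i}$ have length one. The same holds for item tokens by (1).

Spread these weights equally over the $5k$ bins, and put the remaining weight of each bin on the empty set. This is a feasible solution of (P), so
$$v^*\ge5(k-1)-\eta.\tag{4}$$

**The integral value.** Take an optimal packing of the game. Suppose that exactly $5k-h$ bins contain three tokens, and call these bins *full*. At most $15k-h$ tokens are packed, so
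$$v(N)\le5k-\frac h3+\eta.\tag{5}$$

Exactly $3h$ tokens lie outside the full bins, and each has code at most $20$. The code sums of the full bins therefore add up to at least $-60h$. Each of these sums is a nonpositive integer, so at most $60h$ of them are negative. The other full bins are disjoint links.

Write $k-h_\ell$ for the number of these links in layer $\ell$. Then $h_\ell\ge0$ and
$$h':=\sum_{\ell=1}^5h_\ell\le61h.$$

Join a link that uses exit token $(\ell,i)$ to the link that uses entry token $(\ell+1,i)$, whenever both exist. This partitions the links into chains. Along a chain, the inequalities in (3) telescope. Since every $q_{\ell,i}$ lies in $[0,1]$, the items of $I$ on a chain fit in one unit bin.

At most $k$ chains start in layer one. A chain can start with entry token $(\ell+1,i)$, where $\ell\ge1$, only if exit token $(\ell,i)$ belongs to none of our links. There are $h_\ell$ such exit tokens. Thus there are at most $k+h'$ chains.

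Exactly $h'$ item tokens belong to no chain. Giving each of the corresponding items its own bin, we obtain
$$\mathrm{OPT}(I)\le k+2h'\le k+122h.\tag{6}$$

Finally, Lemma 1 and (4)–(6) yield
$$
\sigma\ge\frac h3-5-2\eta\ge\frac{\mathrm{OPT}(I)-k}{366}-6.
\qquad\blacksquare
$$

*Proof of Theorem 1.* We may assume that $\eta<1/12$. Choose $I$ from Theorem A with $g>366(c+6)+1$, and put $k=\lceil\mathrm{LP}(I)\rceil$. Then $\mathrm{OPT}(I)-k>366(c+6)$, so Proposition 1 gives $\sigma>c$. $\blacksquare$

**Significance of Theorem 1.** A subsidy of $1/4$ suffices when all sizes exceed $1/3$ [4]. Together with that result, Theorem 1 determines exactly which lower bounds on item sizes guarantee a constant subsidy. For $0\le\theta<1$, the minimum subsidy is bounded over uniform games with all sizes greater than $\theta$ if and only if $\theta\ge1/3$.

### 4.2 A Logarithmic Subsidy Suffices

**Theorem 2 (Logarithmic Subsidy).** Every bin packing game with $k$ bins, uniform or not, satisfies
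$$\sigma\le1+3C\log(k+2),$$
where $C$ is the constant of Theorem B.

Theorem B applies to items that are covered completely, whereas a solution of (P) may use many items only partly. We first select items that can be covered completely and that retain almost all of the fractional value. We then remove the differences between capacities.

*Proof.* Let $y$ be an optimal solution of (P). Number the items so that $a_1\ge\cdots\ge a_n$, and put $Z_j=z_1+\cdots+z_j$ and $Z_0=0$. Assign the interval $(Z_{j-1},Z_j]$ to item $j$. Define $f(u)=a_j$ on that interval and $f(u)=0$ for $u>Z_n$. The function $f$ is nonincreasing.

For every integer $1\le i\le Z_n$, let $j_i$ be the item whose interval contains $i$. These items are distinct, because each interval is half-open and has length at most one. Their set $T$ satisfies
$$
v^*=\int_0^\infty f(u)\,du\le1+\sum_{i\ge1}f(i)=1+a(T).
\tag{7}
$$

Split the interval of each item $j$ into pieces of lengths $y_{b,F}$, one for each pair $(b,F)$ with $j\in F$. Consider a pair $(b,F)$ of positive weight. For each $j\in F$, draw $u$ uniformly from the corresponding piece. Replace $j$ by $j_{\lceil u\rceil}$, or delete it if $\lceil u\rceil>Z_n$.

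No replacement increases a size, so the resulting random multiset has total size at most $c_b$. Give each possible multiset the weight $y_{b,F}$ times its probability. Summed over all pairs $(b,F)$, item $j_i$ is covered with weight equal to the length of $(i-1,i]$, which is one.

For every bin $b$, introduce a *blocker* of size $3-c_b$, and add it to all multisets belonging to $b$. We obtain a fractional cover of $T$ and the $k$ blockers, of total weight $k$, using bins of capacity three. After rescaling, Theorem B packs these objects into at most $k+C\log(k+2)$ such bins.

Every blocker has size at least two, so the blockers occupy $k$ different bins. The items sharing a bin with the blocker of $b$ have total size at most $c_b$, and we assign them to bin $b$ of the game. The bins without a blocker contain volume at most $3C\log(k+2)$. Hence
$$v(N)\ge a(T)-3C\log(k+2).$$
Combining this inequality with (7) and Lemma 1 proves the theorem. $\blacksquare$

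**Corollary 1 (Tax Rate in Large Games).** Every uniform game with $k\ge2$ bins has a nonempty $\varepsilon$-core for some $\varepsilon=O((\log k)/k)$.

*Proof.* If all items can be packed, then $v(N)=v^*$. Otherwise, in an optimal packing, any two bins have total load greater than one. Indeed, if they did not, we could merge them and use the freed bin for an unpacked item. Averaging over pairs gives $v^*\ge v(N)>k/2$. By Lemma 1 and Theorem 2, we may take $\varepsilon=\sigma/v^*=O((\log k)/k)$. $\blacksquare$

## 5 Stabilizing a Game with a Tax Rate of $1/7$

In this section, all games are uniform. Our arguments use neither Theorem A nor Theorem B.

**Theorem 3 (The Faigle–Kern Conjecture for at Least 126 Bins).** Every uniform bin packing game with $k\ge126$ bins has a nonempty $1/7$-core.

*Proof outline.* We sample $k$ sets from an optimal solution of (P). Since these sets may overlap, we use them only to divide the bins into slots, which we then fill greedily. Kac's formula bounds the resulting loss (Section 5.1). In a minimal counterexample, a bin holds at most six items and $v^*$ is large, which makes this loss smaller than $v^*/7$ (Section 5.2).

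### 5.1 Rounding by Sampling Slots

Write $H_m=1+1/2+\cdots+1/m$ and $x^+=\max\{x,0\}$.

**Lemma 2 (Explicit Subsidy Bound).** If no set of more than $m$ items fits in a bin, then
$$\sigma\le\sqrt{H_m\,v^*}.$$

The proof uses the following identity, which we prove in Appendix A.2.

**Lemma 3 (Kac's Formula [7]).** Let $\xi_1,\ldots,\xi_R$ be exchangeable integrable random variables. Put $W_0=0$ and $W_r=\xi_1+\cdots+\xi_r$. Then
$$\mathbb E\max_{0\le r\le R}W_r=\sum_{r=1}^R\frac{\mathbb E\,W_r^+}{r}.$$

*Proof of Lemma 2.* The constraints of (P) have integer coefficients, so (P) has a rational optimal solution $y$. The numbers $\frac1k\sum_by_{b,F}$ form a probability distribution on feasible sets. Represent it as the uniform distribution on a list $F_1,\ldots,F_D$, allowing repetitions.

**The packing.** For each bin, independently draw a uniformly random entry of the list. For each item $j$ in that entry, create a slot of size $a_j$ in the bin. The slots of each bin have total size at most one.

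Now process all items of $J$ in nonincreasing order of size. Put each item into any empty slot that is large enough, and reject it if there is none. Each slot receives at most one item, so the packing is feasible.

For $x>0$, let $S(x)$ be the number of slots of size at least $x$, and let $M(x)$ be the number of packed items of size at least $x$. Also put
$$Q(x)=\sum_{j:a_j\ge x}z_j.$$
Then $v^*=\int_0^1Q(x)\,dx$, and the packed volume is $\int_0^1M(x)\,dx$. We claim that
$$Q(x)-M(x)\le\sup_{u\ge x}\bigl(Q(u)-S(u)\bigr).\tag{8}$$

The right side is nonnegative, as we may take $u>1$. Hence (8) holds if every item of size at least $x$ is packed.

Otherwise, let $u\ge x$ be the smallest size of a rejected item among those of size at least $x$. When such an item was rejected, all $S(u)$ slots of size at least $u$ held items of size at least $u$. Moreover, every item with size in $[x,u)$ is packed. Since $z_j\le1$, there are at least $Q(x)-Q(u)$ such items. Thus
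$$M(x)\ge S(u)+Q(x)-Q(u),$$
which proves (8).

**The expected shortage of slots.** For $1\le\ell\le m$ and $u>0$, let $r_\ell(u)$ be the number of list entries whose $\ell$-th largest item has size at least $u$. A missing item counts as having size zero. Let $S_\ell(u)$ be the number of bins that drew such an entry, and put $Q_\ell(u)=k\,r_\ell(u)/D$. Then
$$S=\sum_{\ell=1}^mS_\ell,\qquad Q=\sum_{\ell=1}^mQ_\ell.$$

Fix $\ell$, and sort the list by nonincreasing size of its $\ell$-th largest item. Let $\xi_r$ be $k/D$ minus the number of bins that drew the $r$-th entry. The variables $\xi_1,\ldots,\xi_D$ are exchangeable, and their partial sums satisfy
$$Q_\ell(u)-S_\ell(u)=W_{r_\ell(u)}.$$

The variable $W_r$ has mean zero and variance $k\frac rD\left(1-\frac rD\right)$. Therefore
$$\mathbb E\,W_r^+=\tfrac12\,\mathbb E|W_r|\le\tfrac12\sqrt{kr/D}.$$
Apply Lemma 3 with $R=r_\ell(x)$. Since $\sum_{r=1}^Rr^{-1/2}\le2\sqrt R$, we obtain
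$$
\mathbb E\sup_{u\ge x}\bigl(Q_\ell(u)-S_\ell(u)\bigr)
\le\frac12\sqrt{\frac kD}\sum_{r=1}^{r_\ell(x)}\frac1{\sqrt r}
\le\sqrt{Q_\ell(x)}.
\tag{9}
$$

**The expected loss of volume.** The $\ell$-th largest item of a feasible set has size at most $1/\ell$, so $Q_\ell(x)=0$ for $x>1/\ell$. Also, $v(N)$ is at least the expected packed volume. By (8), (9), and the Cauchy–Schwarz inequality,
$$
v^*-v(N)
\le\sum_{\ell=1}^m\int_0^{1/\ell}\sqrt{Q_\ell(x)}\,dx
\le\left(\sum_{\ell=1}^m\frac1\ell\right)^{1/2}
\left(\sum_{\ell=1}^m\int_0^{1/\ell}Q_\ell(x)\,dx\right)^{1/2}
=\sqrt{H_m\,v^*}.
$$
The left side equals $\sigma$ by Lemma 1. $\blacksquare$

### 5.2 Excluding a Minimal Counterexample

*Proof of Theorem 3.* Fix $k\ge126$. By Lemma 1, it suffices to rule out
$$v(N)<\tfrac67\,v^*.\tag{10}$$
Suppose that a game with $k$ bins satisfies (10), and choose one with as few items as possible. Let $t$ be its smallest item size.

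Delete one item of size $t$. This lowers the value of (P) by at most $t$. By minimality, the remaining items have a packing of volume at least $\frac67(v^*-t)$.

If the deleted item fit into a bin of that packing, we would obtain volume at least $\frac67v^*$, contrary to (10). Thus every bin has load greater than $1-t$, and
$$v^*>\tfrac76\,v(N)>\tfrac76(1-t)k.\tag{11}$$

Since $v^*\le k$, it follows that $t>1/7$. Put $m=\lfloor1/t\rfloor\le6$. Then at most $m$ items fit in a bin, and $t\le1/m$.

If $m=1$, packing the $k$ largest items, or all items if there are fewer, attains $v^*$. This contradicts (10), so $2\le m\le6$. The following table shows that $k\ge42\,mH_m/(m-1)$ in each case.

| $m$ | $2$ | $3$ | $4$ | $5$ | $6$ |
|---|---|---|---|---|---|
| $H_m$ | $3/2$ | $11/6$ | $25/12$ | $137/60$ | $49/20$ |
| $42\,mH_m/(m-1)$ | $126$ | $115.5$ | $350/3$ | $119.875$ | $123.48$ |

By (11),
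$$v^*>\frac76\cdot\frac{m-1}{m}\,k\ge49H_m.$$
Lemma 2 now gives
$$v^*-v(N)\le\sqrt{H_m\,v^*}<\frac{v^*}{7},$$
which contradicts (10). $\blacksquare$

## 6 Conclusion and Future Work

We showed that no constant subsidy stabilizes all bin packing games, which disproves Woeginger's conjecture. The failure begins as soon as item sizes are allowed to fall below $1/3$. A subsidy logarithmic in the number of bins always suffices, and a tax rate of $1/7$ suffices in every uniform game with at least $126$ bins.

Two questions remain. The first is the Faigle–Kern conjecture for $2\le k\le125$, a range that contains the two-bin game of Example 1. The second is the exact growth of the minimum subsidy. By the reductions of Section 4, a better additive upper bound for the configuration linear program would improve Theorem 2, and any quantitative lower bound with item sizes above $1/6$ carries over to subsidies.

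## A Proofs of Auxiliary Lemmas

### A.1 Proof of Lemma 1

The dual of (P) minimizes $x(N)$ subject to $x_j\ge0$ for all items $j$ and
$$x_b+x(F)\ge a(F)\quad\text{whenever }a(F)\le c_b.$$
Taking $F=\emptyset$ shows that $x_b\ge0$ as well.

Every stable vector satisfies these constraints, since $v(\{b\}\cup F)=a(F)$ whenever $F$ fits in $b$. Conversely, let $x$ be dual feasible and let $S$ be a coalition. Summing the constraints over the bins of an optimal packing for $S$, and using $x\ge0$, gives $x(S)\ge v(S)$.

Thus the stable vectors are exactly the dual feasible vectors. By strong duality, their least total is $v^*$, which proves the first statement.

A vector $x$ lies in the $\varepsilon$-core exactly when $x/(1-\varepsilon)$ is stable and $x(N)\le v(N)$. Such a vector exists if and only if $(1-\varepsilon)v^*\le v(N)$. $\blacksquare$

### A.2 Proof of Lemma 3

We follow the classical argument, which Kac [7] attributes to Dyson. Put $M_r=\max_{0\le i\le r}W_i$. Let $M'_{r-1}$ be the corresponding maximum for the sequence $\xi_2,\ldots,\xi_r$.

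If $W_r\le0$, then $M_r=M_{r-1}$. If $W_r>0$, the maximum is attained at a positive index, so $M_r=\xi_1+M'_{r-1}$.

The event $\{W_r>0\}$ is invariant under permutations of $\xi_1,\ldots,\xi_r$. Exchangeability therefore gives
$$
\mathbb E\bigl[M'_{r-1}\mathbf 1_{W_r>0}\bigr]=\mathbb E\bigl[M_{r-1}\mathbf 1_{W_r>0}\bigr],
\qquad
\mathbb E\bigl[\xi_1\mathbf 1_{W_r>0}\bigr]=\frac{\mathbb E\,W_r^+}{r}.
$$
Hence $\mathbb E\,M_r-\mathbb E\,M_{r-1}=\mathbb E\,W_r^+/r$. Summing over $r=1,\ldots,R$ proves the lemma. $\blacksquare$
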